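\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Finiteness and eigenvalues of $(s,c,a,k)$-graphs via transport along short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
An $(s,c,a,k)$-graph has maximum degree $k$ and girth $2s-1$ or $2s$, and its intersection numbers $c_s=c$ and $a_{s-1}=a$ are well defined. Terwilliger conjectured in 1983 that such a graph is finite whenever $c\geq 2$. We prove the conjecture for $s\geq 2+\sqrt{2k}$, so that for each degree only finitely many parameter sets remain. We also prove it for all amenable graphs with $s\geq 3$, by means of a spectral gap that depends only on $s$. Both results include the case $c=2$ with $a$ arbitrary. The proofs use transport plans given by the cycles of length $2s$. The conjecture is not settled in full.
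\end{abstract}
\maketitle

\section{Introduction and statement of results}

Many diameter bounds for distance-regular graphs use only the first few intersection numbers, see \cite{Ter83,BCN89,HLX24,CL24}. It is therefore natural to ask when these numbers alone force a graph to be finite. Terwilliger \cite{Ter83} introduced the following class of graphs for this purpose. We write $S_l(x)$ for the set of vertices at distance $l$ from $x$.

\begin{definition}[$(s,c,a,k)$-graph \cite{Ter83}]
Let $s,c,k\geq 2$ and $a\geq 0$. A connected graph with maximum degree $k$ and girth $2s-1$ or $2s$ is an \emph{$(s,c,a,k)$-graph} if:
\begin{itemize}
\item[(i)] whenever $d(x,y)=s$, the vertex $y$ has $c$ neighbors in $S_{s-1}(x)$;
\item[(ii)] whenever $d(x,y)=s-1$, the vertex $y$ has $a$ neighbors in $S_{s-1}(x)$.
\end{itemize}
\end{definition}

The case $s=2$ corresponds to amply regular graphs. Infinite graphs are allowed in the definition.

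\begin{conjecture}[Terwilliger \cite{Ter83}]\label{conj}
Every $(s,c,a,k)$-graph with $c\geq 2$ is finite.
\end{conjecture}

The conjecture is a statement of Bonnet--Myers type, in which short cycles take the place of positive Ricci curvature. Huang, Liu and Xia \cite{HLX24} turned this analogy into a method for $s=2$. They built a regular bipartite graph from the short cycles at an edge, and used it as a transport plan to bound the Lin--Lu--Yau curvature \cite{Oll09,LLY11}. The construction was extended in \cite{CHLZ24}, and to larger $s$ in \cite{CL24}. It adds $c-a$ parallel edges to restore regularity, and so it stops at $a=c$.

Conjecture \ref{conj} is known in the following cases.
\begin{itemize}
\item[(i)] $a\leq c$, by Terwilliger \cite{Ter83}.
\item[(ii)] $s=2$ and either $a\leq 6c-9$ \cite{CHLZ24} or $c>7$ \cite{Chen26}.
\item[(iii)] $s\geq3$, $c\geq 3$ and $(s,c)\neq(4,3)$, by Chen \cite{Chen26}.
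\item[(iv)] $(s,c)=(4,3)$ in certain ranges, including $k\geq 32a^2$, and $k\geq 5000$ with $a^3\geq 6k^2$ \cite{Chen26}.
\item[(v)] $c=2$, $a=3$ and $k\geq 10^8$ \cite{Chen26}.
\end{itemize}
Chen singles out $c=2$ as the most difficult case, and notes that (v) is his only result for $c=2<a$ that is uniform in $s$.

By (i) we may assume $a>c$. The graph then has an odd cycle, and hence is regular, because every $(s,c,a,k)$-graph is regular or bipartite \cite[Lemma 3.2]{Ter83}. Our first main result is the following.

\begin{theorem}\label{thm:finite}
Let $s\geq 3$ and $a>c\geq 2$. In each of the following cases all $(s,c,a,k)$-graphs are finite, and there are only finitely many of them.
\begin{itemize}
\item[(i)] $c=2$, $s$ is even, and $a\leq 2s-3$ or $(a-1)(s-1)\geq 2k-4$.
\item[(ii)] $c=2$, $s$ is odd, and $a\leq (s-3)/2$ or $(a-1)(s-1)\geq k-2$.
\item[(iii)] $(s,c)=(4,3)$, and $3a^2-18a\leq 8k$ or $3a\geq k-3$.
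\item[(iv)] $c\geq 3$ and $(s,c)\neq(4,3)$.
\end{itemize}
\end{theorem}

Part (iv) is due to Chen. We include it because it comes out of our argument at no extra cost.

The proof uses the cycles of length $2s$ through a vertex to form a \emph{transport-bipartite multigraph} (Definition \ref{def:H}), which resembles the bipartite graph of \cite{HLX24}. We do not add edges to it. Instead we compute its bilinear form exactly, in terms of an $a$-regular graph on a sphere (Lemma \ref{lem:form}). The other main step reduces finiteness to a Liouville property for Lipschitz functions with constant Laplacian (Proposition \ref{prop:liouville}). This lets us balance a loss at one distance from the base vertex against gains at the other distances (Lemma \ref{lem:drift}). Our local inequalities are close in spirit to the Bakry--\'Emery estimates in \cite{CHLZ24} and, at longer scales, in \cite{Chen26}.

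\begin{corollary}\label{cor:girth}
Conjecture \ref{conj} holds whenever $s\geq 2+\sqrt{2k}$. In particular, for each $k$ it holds for all but finitely many triples $(s,c,a)$.
\end{corollary}
\begin{proof}
We may assume $a>c$, so that $k\geq4$ and $s\geq 5$. By Theorem \ref{thm:finite}(iv) we may assume $c=2$. We have $2k\leq (s-2)^2$. If $s$ is even and $a\geq 2s-2$, then $(a-1)(s-1)\geq (s-2)^2\geq 2k$. If $s$ is odd and $a\geq (s-1)/2$, then $(a-1)(s-1)\geq((s-2)^2-1)/2>k-2$. So Theorem \ref{thm:finite}(i) or (ii) applies for every $a$.
\end{proof}

\begin{remark}
We compare Theorem \ref{thm:finite} with the results listed above.
\begin{itemize}
\item[(i)] For $c=2$, it allows $a$ to grow linearly with $s$, with no condition on $k$. For instance, $a=3$ is settled for all $k$ when $s\geq 4$ is even or $s\geq 9$. The cases $s\in\{3,5,7\}$, $a=3$, $k\geq 10^8$ of \cite{Chen26} are not recovered.
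\item[(ii)] For $(s,c)=(4,3)$, it covers every $a$ when $k\leq 48$. Indeed, if both conditions fail, then $k\geq 3a+4$ and $3a^2-42a>32$, so $a\geq 15$ and $k\geq 49$.
\end{itemize}
\end{remark}

Our second main result needs no further relation between the parameters.

\begin{theorem}\label{thm:gap}
Let $G=(V,E)$ be a finite or infinite $(s,c,a,k)$-graph with $s\geq 3$ and $a>c\geq 2$. Then the adjacency operator of $G$ on $\ell^2(V)$ has no spectrum in the interval $(k-2/s^2,\,k)$.
\end{theorem}

For finite $G$ this says that the second largest eigenvalue is at most $k-2/s^2$. For a finite set $U\subseteq V$, let $e(U)$ be the number of edges leaving $U$. Recall that $G$ is \emph{amenable} if $\inf e(U)/|U|=0$, the infimum being over nonempty finite sets. Every graph of bounded degree and subexponential growth is amenable.

\begin{corollary}\label{cor:amenable}
Conjecture \ref{conj} holds for all amenable graphs with $s\geq 3$. More precisely, an infinite $(s,c,a,k)$-graph with $s\geq3$ and $c\geq2$ would satisfy $e(U)\geq 2|U|/s^2$ for every finite set $U$.
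\end{corollary}
\begin{proof}
Such a graph has $a>c$. Let $A$ be its adjacency operator. If $k$ were in the spectrum of $A$, it would be an isolated point, and hence an eigenvalue. An eigenfunction would be a nonzero constant in $\ell^2(V)$, which is impossible. So $A\leq k-2/s^2$, and $e(U)=\ip{1_U}{(k-A)1_U}\geq 2|U|/s^2$.
\end{proof}

\section{Preliminaries}

From now on $s\geq 3$, $a>c\geq 2$ and $r:=k-1$. Let $\cG$ be the class of $(s,c,a,k)$-graphs. Its members are $k$-regular and have girth $2s-1$, and we may assume $r\geq a\geq 3$. We write $A$ for the adjacency operator, $P:=A/k$ and $\Delta:=A-k$.

We first record how paths close up into cycles. An \emph{$l$-path} is a path with $l$ edges and a chosen direction. By the girth condition, a non-backtracking walk of length at most $s$ is a path, and a path of length at most $s-1$ is the unique geodesic between its ends. The ends of an $s$-path are at distance $s$ or $s-1$. We call the path \emph{long} or \emph{short} accordingly.

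\begin{lemma}\label{lem:paths}
Let $G\in\cG$.
\begin{itemize}
\item[(i)] Two vertices at distance $s$ are joined by $c$ paths of length $s$. Two vertices at distance $s-1$ are joined by $a$ such paths.
\item[(ii)] At either end, an $(s-1)$-path has $a$ short and $r-a$ long extensions. It lies in exactly $a$ cycles of length $2s-1$.
\item[(iii)] A long path lies in $c-1$ cycles of length $2s$ and in no cycle of length $2s-1$. A short path lies in $a-1$ cycles of length $2s$ and in one cycle of length $2s-1$.
\end{itemize}
\end{lemma}
\begin{proof}
The $s$-paths from $x$ to a vertex $y$ at distance $s$ or $s-1$ correspond to the neighbors of $y$ in $S_{s-1}(x)$. This gives (i) and the first statement of (ii). Two distinct paths with the same ends, of lengths $s$ and $s$, or $s$ and $s-1$, have no common interior vertex, since otherwise $G$ would have a cycle of length at most $2s-2$. So they form a cycle, and the other statements follow.
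\end{proof}

For $f:V\to\mathbb R$ let $\Lip(f):=\sup_{xy\in E}|f(x)-f(y)|$. The next proposition is a variant of the familiar existence of Lipschitz harmonic functions on infinite Cayley graphs (see \cite{ST10}). The end of its proof is the usual smoothing argument for Bonnet--Myers theorems \cite{LMP18}.

\begin{proposition}\label{prop:liouville}
Suppose that, on every graph in $\cG$, every Lipschitz function with constant Laplacian is constant. Then the graphs in $\cG$ have uniformly bounded diameter.
\end{proposition}
\begin{proof}
We claim that there is a constant $C$ such that
\begin{equation}\label{eq:coercive}
\Lip(f)\leq C\Lip((I-P)f)
\end{equation}
for all $G\in\cG$ and all Lipschitz functions $f$ on $G$. If not, there are $G_n\in\cG$ and functions $f_n$ with $\Lip(f_n)=1$ and $\Lip(\Delta f_n)\to 0$. Choose an edge $o_no_n'$ on which $f_n$ changes by at least $1/2$, and normalize $f_n(o_n)=0$. Along a subsequence, the rooted balls of each radius stabilize and the functions converge on them. The limit graph belongs to $\cG$, since the defining conditions are local. The limit function is Lipschitz, is not constant, and has constant Laplacian. This contradiction proves \eqref{eq:coercive}.

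Let $T:=(I+P)/2$. Then
\[
(I-P)T^n=2^{-n}\sum_m\left(\tbinom nm-\tbinom n{m-1}\right)P^m ,
\]
so this operator has norm at most $2^{1-n}\binom{n}{\lfloor n/2\rfloor}\leq 2/\sqrt n$ on $\ell^\infty(V)$. Applying \eqref{eq:coercive} twice gives
\[
\Lip(T^nf)\leq 2C^2\|(I-P)T^n(I-P)f\|_\infty\leq \frac{4C^2}{\sqrt n}\Lip(f).
\]
Fix $n$ such that the last factor is at most $1/2$. Since $\|T^nf-f\|_\infty\leq n\Lip(f)$, the functions $T^{mn}f$ stay within $2n\Lip(f)$ of $f$, while their Lipschitz constants tend to $0$ as $m\to\infty$. Hence $|f(x)-f(y)|\leq 4n\Lip(f)$ for all $x,y$. Taking $f=d(x,\cdot)$ gives $\mathrm{diam}(G)\leq 4n$.
\end{proof}

Now let $f$ be a Lipschitz function on $G\in\cG$ with $\Delta f\equiv D$. Let $X_0=o,X_1,\dots,X_s$ be a uniformly random $s$-path starting at a vertex $o$. Put
\[
\xi_l:=f(X_l)-\E[f(X_l)\mid X_0,\dots,X_{l-1}],\qquad v_l=v_l(o):=\E\,\xi_l^2\qquad(1\leq l\leq s).
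\]
The variables $\xi_l$ are orthogonal. For $l\geq1$, the conditional mean of $f(X_{l+1})-f(X_l)$ equals $(D+f(X_l)-f(X_{l-1}))/r$. Therefore
\begin{equation}\label{eq:mart}
f(X_m)-\E f(X_m)=\sum_{l=1}^m\rho_{m-l+1}\xi_l,\qquad\text{where }\rho_n:=1+r^{-1}+\dots+r^{-(n-1)} .
\end{equation}
We also set $\rho_0:=0$. The following maximum principle will be our criterion for $f$ to be constant.

\begin{lemma}\label{lem:drift}
Let $\alpha_1,\dots,\alpha_s$ be real numbers with $\alpha_1+\dots+\alpha_l<0$ for every $1\leq l\leq s$. If $\sum_l\alpha_lv_l(o)\geq 0$ at every vertex $o$, then $f$ is constant.
\end{lemma}
\begin{proof}
The number $v_1(y)$ is the variance of $f$ on $S_1(y)$. For an edge $xy$, let $g(x,y)$ be the variance of $f$ on $S_1(y)\setminus\{x\}$. Then $v_{l+1}=\E\,g(X_{l-1},X_l)$ for $l\geq1$, and
\begin{equation}\label{eq:var}
v_1(y)=\frac rk\,g(x,y)+\frac1r\Big(f(x)-f(y)-\frac Dk\Big)^2 .
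\end{equation}
Put $u_1:=(1-r^{-2})v_1$ and $u_l:=v_l$ for $l\geq 2$. Averaging \eqref{eq:var} over $x\in S_1(y)$ shows that the average of $g(x,y)$ is $u_1(y)$. Averaging it over $y\in S_1(x)$ gives $Pv_1\geq \frac rk v_2+\frac1r v_1$, that is,
\[
(P-I)v_1\geq \tfrac rk(u_2-u_1).
\]
For $2\leq l\leq s-1$, a path from a random neighbor of $o$ begins by returning to $o$ with probability $1/k$. This gives $Pu_l=\frac rku_{l+1}+\frac1ku_{l-1}$, that is,
\[
u_{l+1}-u_l=\tfrac kr(P-I)u_l+\tfrac1r(u_l-u_{l-1}).
\]
By induction, $u_{l+1}-u_l\leq (P-I)W_l$ for $1\leq l\leq s-1$, where $W_l$ is a combination of $u_1,\dots,u_l$ with nonnegative coefficients.

Choose $\varepsilon>0$ such that all the numbers $q_l:=-(\alpha_1+\dots+\alpha_l)-\varepsilon$ are nonnegative. Since $\alpha_1<0$ and $u_1\leq v_1$, we have $\sum_l\alpha_lu_l\geq0$. Summation by parts yields
\[
\varepsilon u_1\leq \varepsilon u_1+\sum_{l=1}^s\alpha_lu_l=\sum_{l=1}^{s-1}q_l(u_{l+1}-u_l)-q_su_s\leq (P-I)W,
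\]
where $W:=\sum_{l<s}q_lW_l$ is nonnegative and bounded. By \eqref{eq:var} we have $g(x,y)\leq \frac kr v_1(y)$, so $W\leq C\sum_{m<s}P^mu_1$ for some constant $C>0$. Hence
\[
P^sW\geq W+\varepsilon\sum_{m<s}P^mu_1\geq (1+\varepsilon/C)W .
\]
Taking suprema gives $W=0$, and then $u_1=0$. Thus $f(y)-f(x)=D/k$ for every ordered pair of adjacent vertices. Exchanging $x$ and $y$ gives $D=0$, so $f$ is constant.
\end{proof}

\section{Proofs of the main results}

Fix $G\in\cG$ and a vertex $o$. We write $S_l:=S_l(o)$ and $\Omega:=S_{s-1}$, so that $|\Omega|=kr^{s-2}$. The graph induced on $\Omega$ is $a$-regular, and we denote its adjacency operator by $B$. Functions on $\Omega$ carry the inner product
\[
\ip\varphi\psi:=\frac1{|\Omega|}\sum_{u\in\Omega}\varphi(u)\psi(u),
\]
with norm $|\cdot|$. For $l\leq s-1$, let $\cF_l$ be the space of functions of $u\in\Omega$ that depend only on the vertex of $S_l$ on the geodesic from $o$ to $u$. We regard them also as functions on $S_l$. These spaces increase with $l$. Let $\pi$ be the orthogonal projection onto $\cF_1$. For an $s$-path $\gamma$ from $o$, we write $\varphi(\gamma)$ for the value of $\varphi$ at the vertex $\gamma_{s-1}$.

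We begin with the bipartite graph that carries the transport.

\begin{definition}\label{def:H}
Let $\mathcal H$ be the set of ordered pairs $(\gamma,\gamma')$ of distinct long paths from $o$ with the same endpoint. For $i,j\geq 1$ with $i+j=s$, the \emph{transport-bipartite multigraph} $H_{ij}$ has vertex set $S_i\sqcup S_j$, and one edge $\gamma_i\gamma'_j$ for each $(\gamma,\gamma')\in\mathcal H$. We put
\[
\mathfrak m(\varphi,\psi):=\frac1{|\Omega|}\sum_{(\gamma,\gamma')\in\mathcal H}\varphi(\gamma)\psi(\gamma').
\]
\end{definition}

By Lemma \ref{lem:paths}, the vertices on the two sides of $H_{ij}$ have degrees $(c-1)(r-a)r^{j-1}$ and $(c-1)(r-a)r^{i-1}$. So, when $a<r$, a uniformly random edge is a transport plan between the uniform measures on $S_i$ and $S_j$. The next lemma computes the correlations under this plan.

\begin{lemma}\label{lem:form}
Let $i,j\geq1$, and let $\varphi\in\cF_i$ and $\psi\in\cF_j$ have mean zero.
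\begin{itemize}
\item[(i)] If $i+j\leq s-1$, then $\ip\varphi{B\psi}=-\frac ar\ip{\pi\varphi}{\pi\psi}$.
\item[(ii)] If $i+j\leq s$, then
\[
\mathfrak m(\varphi,\psi)=-(c-1)\ip{\pi\varphi}{\pi\psi}+(a-c)\ip\varphi{B\psi}-\ip{B\varphi}{B\psi}+a\ip\varphi\psi .
\]
\end{itemize}
\end{lemma}
\begin{proof}
By increasing $j$ we may assume that $i+j=s-1$ in (i) and $i+j=s$ in (ii). Call $(y,z)\in S_i\times S_j$ \emph{separated} if the geodesics from $o$ to $y$ and to $z$ have different first edges. They then form a path $\gamma_{yz}$ of length $i+j$ through $o$. The sum of $\varphi(y)\psi(z)$ over all pairs is zero, so
\begin{equation}\label{eq:sep}
\sum_{(y,z)\text{ separated}}\varphi(y)\psi(z)=-kr^{i+j-2}\ip{\pi\varphi}{\pi\psi}.
\end{equation}
The directed cycles of length $2s-1$ through $o$ correspond to the ordered pairs of adjacent vertices of $\Omega$, by taking the edge opposite to $o$. Hence $|\Omega|\ip\varphi{B\psi}$ is the sum of $\varphi(y)\psi(z)$ over the separated pairs, each weighted by the number of $(2s-1)$-cycles containing $\gamma_{yz}$. If $i+j=s-1$, this number is $a$, and (i) follows from \eqref{eq:sep}.

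Let $i+j=s$. The weight is now $1$ if $\gamma_{yz}$ is short and $0$ if it is long. The number of $2s$-cycles containing $\gamma_{yz}$ is $c-1$, plus $a-c$ if the path is short. So the sum of $\varphi(y)\psi(z)$ over the directed $2s$-cycles through $o$ is
\[
|\Omega|\big(-(c-1)\ip{\pi\varphi}{\pi\psi}+(a-c)\ip\varphi{B\psi}\big).
\]
We now sort these cycles by the vertex $w$ opposite to $o$. Those with $w\in S_s$ contribute $|\Omega|\,\mathfrak m(\varphi,\psi)$. Those with $w\in\Omega$ correspond to ordered pairs of distinct neighbors of $w$ in $\Omega$, and contribute $|\Omega|(\ip{B\varphi}{B\psi}-a\ip\varphi\psi)$. This proves (ii).
\end{proof}

Next, let $f$ be a Lipschitz function with constant Laplacian. Put $Z:=f-\E f(X_s)$, and let $Y$ be the restriction of $Z$ to $\Omega$. Inside expectations, $Z$ stands for $Z(X_s)$ and $\varphi$ for $\varphi(X_{s-1})$. By \eqref{eq:mart},
\[
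Z=\sum_{l=1}^s\rho_{s-l+1}\xi_l,\qquad Y=\text{constant}+\sum_{l=1}^{s-1}Y_l,\qquad Y_l:=\rho_{s-l}\xi_l .
\]
Here $Y_l\in\cF_l$ is orthogonal to $\cF_{l-1}$, and $|Y_l|^2=\rho_{s-l}^2v_l$.

Let $\sum^{L}$ denote $|\Omega|^{-1}$ times the sum over the long paths from $o$, with $Z$ evaluated at the endpoint. There are $r|\Omega|$ paths of length $s$ from $o$, and the short ones correspond to the ordered pairs of adjacent vertices of $\Omega$. Therefore
\begin{equation}\label{eq:long}
{\textstyle\sum^L}Z^2=r\,\E Z^2-a|Y|^2,\qquad
{\textstyle\sum^L}Z\varphi=r\,\E[Z\varphi]-\ip Y{B\varphi},\qquad
{\textstyle\sum^L}\varphi^2=(r-a)|\varphi|^2 .
\end{equation}
We shall also use the following bound. If $1\leq l\leq s-1$, $\rho:=\rho_{s-l}$ and $\rho':=\rho_{s-l+1}$, then $0<\rho'-\rho\leq\rho$, and so
\begin{equation}\label{eq:rho}
\rho'^2-2c\rho\rho'+c\rho^2=-(c-1)\rho^2-2(c-1)\rho(\rho'-\rho)+(\rho'-\rho)^2\leq-(c-1)\rho^2 .
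\end{equation}

\begin{lemma}\label{lem:sym}
Let $1\leq i\leq s/2$. Put $\kappa:=c(a-c+2)^2/4$ if $2i=s$, and $\kappa:=0$ otherwise. If
\begin{equation}\label{eq:crit}
(s-ci)r+c\big(\min\{i,s-1-i\}-c+1\big)+\kappa<a(s-1),
\end{equation}
then $f$ is constant.
\end{lemma}
\begin{proof}
Let $\varphi:=Y_1+\dots+Y_i$, so that $\pi\varphi=Y_1$. Each $w\in S_s$ is the endpoint of $c$ long paths $\gamma$ from $o$. By \eqref{eq:long} and Lemma \ref{lem:form}(ii),
\begin{align*}
0&\leq\frac c{|\Omega|}\sum_{w\in S_s}\Big(Z(w)-\sum_{\gamma\text{ ending at }w}\varphi(\gamma)\Big)^2
={\textstyle\sum^L}\big(Z^2-2cZ\varphi+c\varphi^2\big)+c\,\mathfrak m(\varphi,\varphi)\\
&=r\,\E\big[Z^2-2cZ\varphi+c\varphi^2\big]-a|Y|^2-c(c-1)|Y_1|^2+c\big(\ip{2Y+(a-c)\varphi}{B\varphi}-|B\varphi|^2\big).
\end{align*}
We have $s-1-i\geq1$. By Lemma \ref{lem:form}(i), $B\varphi=-\frac arY_1+R$ with $R$ orthogonal to $\cF_{s-1-i}$. The part $-\frac arY_1$ contributes a nonpositive amount to the last term. Using $\ip UR-|R|^2\leq|U|^2/4$ for the rest, we see that the last term is at most
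\[
\kappa|Y_i|^2+c\sum_{l>i,\ l\geq s-i}|Y_l|^2 .
\]
Together with \eqref{eq:rho}, this gives $\sum_l\alpha_lv_l\geq0$, where
\[
\alpha_l:=\begin{cases}
\big(-(c-1)r-a-c(c-1)\mathbf 1_{l=1}+\kappa\mathbf 1_{l=i}\big)\rho_{s-l}^2,& l\leq i,\\[2pt]
r\rho_{s-l+1}^2-\big(a-c\mathbf 1_{l\geq s-i}\big)\rho_{s-l}^2,& l>i.
\end{cases}
\]
These numbers do not depend on $o$. They are negative for $l<i$, and nonnegative for $l>i$ since $r\geq a$. So all their partial sums are negative as soon as their total is.

Put $\rho:=\rho_{s-i}$. Since $\rho_n$ increases with $n$,
\begin{align*}
\sum_{l\leq i}\alpha_l&\leq\rho^2\big(-(c-1)ri-ai-c(c-1)+\kappa\big),\\
\sum_{l>i}\alpha_l&=r\rho^2+\sum_{m=1}^{s-i-1}(r-a+c\mathbf 1_{m\leq i})\rho_m^2
\leq\rho^2\big(r(s-i)-a(s-i-1)+c\min\{i,s-1-i\}\big).
\end{align*}
The total is therefore negative by \eqref{eq:crit}, and Lemma \ref{lem:drift} applies.
\end{proof}

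When $s$ is odd, we also need a transport plan between spheres of different radii.

\begin{lemma}\label{lem:odd}
If $c=2$, $s=2i+1$ and $a\leq i-1$, then $f$ is constant.
\end{lemma}
\begin{proof}
Let $\varphi:=Y_1+\dots+Y_i$, $e:=Y_{i+1}$, $\psi:=\varphi+e$ and $Y':=\sum_{l>i+1}Y_l$. We sum $(Z-\varphi(\gamma)-\psi(\gamma'))^2$ over $(\gamma,\gamma')\in\mathcal H$, with $Z$ evaluated at the common endpoint. By \eqref{eq:long} and Lemma \ref{lem:form}(ii),
\begin{align*}
0&\leq{\textstyle\sum^L}\big(Z^2-2Z(\varphi+\psi)+\varphi^2+\psi^2\big)+2\,\mathfrak m(\varphi,\psi)\\
&=r\,\E\big[Z^2-2Z(\varphi+\psi)+\varphi^2+\psi^2\big]-a|Y|^2-a|e|^2-2|Y_1|^2+J,
\end{align*}
where
\[
J:=2\ip Y{B(\varphi+\psi)}+2(a-2)\ip{\varphi}{B\psi}-2\ip{B\varphi}{B\psi}.
\]
Put $U:=(a+1-B)e+2Y'$. Expanding, and using that $B$ is symmetric, we find
\[
J=2a\ip\varphi{B\varphi}+2\ip{B\varphi}U-2|B\varphi|^2+2\ip e{Be}+2\ip{Y'}{Be}.
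\]
The first term is nonpositive by Lemma \ref{lem:form}(i). The next two together are at most
\[
\tfrac12|U|^2=\tfrac12|(a+1-B)e|^2-2\ip{Y'}{Be}+2|Y'|^2 .
\]
The spectrum of $B$ lies in $[-a,a]$, and on this interval $\frac12(a+1-b)^2+2b\leq 2a^2+\frac12$. Hence
\[
J\leq\big(2a^2+\tfrac12\big)|e|^2+2|Y'|^2 .
\]
By \eqref{eq:rho} and $\rho_{i+1}-\rho_i=r^{-i}$, we obtain $\sum_l\alpha_lv_l\geq0$, where
\[
\alpha_l:=\begin{cases}
-(r+a+2\cdot\mathbf 1_{l=1})\rho_{s-l}^2,& l\leq i,\\[2pt]
r^{1-2i}+\big(2a^2-2a+\frac12\big)\rho_i^2,& l=i+1,\\[2pt]
r\rho_{s-l+1}^2-(a-2)\rho_{s-l}^2,& l>i+1.
\end{cases}
\]
These numbers are negative for $l\leq i$ and positive afterwards. As in the previous proof, their total is at most $\rho_i^2$ times
\[
-(r+a)i-2+(2a^2-2a+1)+ri-(a-2)(i-1)=(a-1)(2a+1-2i)-2<0 .
\]
Lemma \ref{lem:drift} completes the proof.
\end{proof}

We can now prove the finiteness theorem.

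\begin{proof}[Proof of Theorem \ref{thm:finite}]
There are only finitely many $k$-regular graphs of bounded diameter. So by Proposition \ref{prop:liouville} it is enough to check that Lemma \ref{lem:sym} or Lemma \ref{lem:odd} applies in each case.

(i) For $i=s/2$, condition \eqref{eq:crit} reads
\[
\tfrac12a^2-a(s-1)+s-4<0 .
\]
The left side is convex in $a$. It equals $\frac72-2s$ at $a=3$ and $-\frac52$ at $a=2s-3$, so the condition holds for $3\leq a\leq 2s-3$. For $i=s/2-1$, the condition reads $2r+s-4<a(s-1)$, which is $(a-1)(s-1)\geq 2k-4$.

(ii) The range $a\leq (s-3)/2$ is Lemma \ref{lem:odd}. For $i=(s-1)/2$, condition \eqref{eq:crit} reads $r+s-3<a(s-1)$, which is $(a-1)(s-1)\geq k-2$.

(iii) For $i=2$, the condition reads $-2r-3+\frac34(a-1)^2<3a$, which is $3a^2-18a\leq 8k$. For $i=1$, it reads $r-3<3a$, which is $3a\geq k-3$.

(iv) Take $i=\lfloor (s-1)/2\rfloor$. Then $ci\geq s$, so the left side of \eqref{eq:crit} is at most $(s-ci)+ci-c(c-1)<s<a(s-1)$.
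\end{proof}

For the spectral gap we sum over all cycles of length $2s$ in the graph, and use the fact that they can be rotated. Deriving a gap from a sum of squares over small configurations is in the tradition of \cite{Zuk03}.

Define polynomials by $\omega_0=1$, $\omega_1=t/k$ and $r\omega_{d+1}=t\omega_d-\omega_{d-1}$. For $d\geq1$, the matrix $kr^{d-1}\omega_d(A)$ counts non-backtracking walks of length $d$. Put
\[
E_d:=1-\omega_d,\qquad i:=\lfloor s/2\rfloor,\qquad j:=\lceil s/2\rceil,\qquad \tau:=j-i\in\{0,1\},
\]
and
\begin{align*}
\Theta&:=(E_s-E_i-E_j)-\tfrac\tau4(E_s-E_1-E_{s-1}),\\
\eta&:=E_i+E_j-E_{s-1}-\tfrac\tau4E_1,\\
\sigma&:=\tfrac14(2E_i+2E_j-E_{s-1}-\tau E_1).
\end{align*}

\begin{lemma}\label{lem:psd}
Let $p:=a(a-c)\eta-a(a-2)\sigma-(c-1)r\Theta$. Then $p(A)$ is positive semidefinite on $\ell^2(V)$.
\end{lemma}
\begin{proof}
Fix $f\in\ell^2(V)$. In this proof, a polynomial $q$ stands for the number $\ip f{q(A)f}$ in $\ell^2(V)$, and all sums over paths and cycles are divided by $2kr^{s-2}$.

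Consider two positions that are $d$ steps apart, and the squared difference of $f$ between them. Its sum over all $(s-1)$-paths is $E_d$, and its sum over all $s$-paths is $rE_d$. By Lemma \ref{lem:paths}(ii), its sum over the short paths is $aE_d$ if $d\leq s-1$, and $aE_{s-1}$ if $d=s$.

Now consider the labelled $2s$-cycles $(x_n)_{n\in\mathbb Z/2s\mathbb Z}$. This family is invariant under shifting the labels. By Lemma \ref{lem:paths}, every $(s-1)$-path is the initial segment of
\[
N:=(c-1)(r-a)+a(a-1)=(c-1)r+a(a-c)
\]
labelled cycles. So the sum of $(f(x_n)-f(x_{n+d}))^2$ over the labelled cycles is $NE_d$ for $d\leq s-1$. For $d=s$ it is
\[
M:=(c-1)(rE_s-aE_{s-1})+a(a-1)E_{s-1}=(c-1)rE_s+a(a-c)E_{s-1}.
\]

Put $m_n:=f(x_n)+f(x_{n+s})$. The square $(m_n-m_{n+d})^2$ is the sum of the squared differences of $f$ along the four sides of the quadrilateral $x_n,x_{n+d},x_{n+s},x_{n+s+d}$, minus those along its two diagonals. For $1\leq d\leq s-1$ its sum over the labelled cycles is therefore $2N(E_d+E_{s-d})-2M$. Let
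\[
Q:=\Big(m_0-\frac{m_i+m_j}2\Big)^2=\frac12(m_0-m_i)^2+\frac12(m_0-m_j)^2-\frac14(m_i-m_j)^2 .
\]
Substituting the values of $N$ and $M$, we get
\begin{equation}\label{eq:total}
\sum Q=-2(c-1)r\Theta+2a(a-c)\eta .
\end{equation}

On the other hand, a labelled cycle is an ordered pair $(\gamma,\gamma')$ of distinct $s$-paths from $x_0$ to $x_s$. In these terms $Q=(h(\gamma)+h(\gamma'))^2$, where
\[
h(\gamma):=\tfrac12\big(f(\gamma_i)+f(\gamma_j)-f(\gamma_0)-f(\gamma_s)\big).
\]
We discard the cycles with $d(x_0,x_s)=s$. If $d(x_0,x_s)=s-1$, let $h_1,\dots,h_a$ be the values of $h$ on the $s$-paths from $x_0$ to $x_s$. Then
\[
\sum_{n\neq n'}(h_n+h_{n'})^2=2(a-2)\sum_n h_n^2+2\Big(\sum_n h_n\Big)^2\geq 2(a-2)\sum_n h_n^2 .
\]
The quadrilateral identity shows that the sum of $h^2$ over all short paths is $a\sigma$. Hence $\sum Q\geq 2a(a-2)\sigma$. Comparing with \eqref{eq:total} proves the lemma.
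\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Lemma \ref{lem:psd} and the spectral theorem, $p\geq0$ on the spectrum of $A$. We evaluate all polynomials at $t=k-x$ with $0<x<2/s^2$, and show that
\[
\sigma>0,\qquad \sigma\geq\eta,\qquad \Theta>0 .
\]
Since $0<a-c\leq a-2$, these inequalities give $p(t)<0$, as required.

Let $\delta_d:=E_{d+1}-E_d$ and $\delta:=\delta_0=x/k$. The recurrence for $\omega_d$ becomes
\begin{equation}\label{eq:rec}
r\delta_d=\delta_{d-1}+k\delta\,\omega_d\qquad(d\geq1).
\end{equation}
We claim that
\begin{equation}\label{eq:delta}
\delta\leq\delta_d\leq\frac{k}{r-1}\,\delta\leq2\delta\qquad(0\leq d\leq s-1).
\end{equation}
The last inequality holds because $r\geq3$. If the claim holds for all indices below $d$, then $0\leq E_d\leq 2s\delta\leq 2/k$. So $r-1\leq k\omega_d\leq k$, and \eqref{eq:rec} gives the claim for $d$.

By \eqref{eq:delta}, we have $4\sigma\geq(2s-2(s-1)-1)\delta>0$. Moreover,
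\[
4(\sigma-\eta)=3E_{s-1}-2E_i-2E_j=3\sum_{d=j}^{s-2}\delta_d+\sum_{d=i}^{j-1}\delta_d-\sum_{d=0}^{i-1}\delta_d .
\]
This is at least $\big(3(i-1)+\tau-1-2(i-1)\big)\delta=(j-2)\delta$, which is nonnegative because $s\geq 3$.

It remains to treat $\Theta$. Put $D_d:=\delta_{j+d}-\delta_d$ for $0\leq d\leq i-1$. From \eqref{eq:rec}, \eqref{eq:delta} and $\omega_d-\omega_{j+d}\leq 2j\delta$ we obtain
\[
rD_0\geq 2\delta-2jx\delta,\qquad rD_d\geq D_{d-1}-2jx\delta\quad(d\geq1).
\]
Let $T_m:=D_0+\dots+D_{m-1}$, with $T_0=0$. For $1\leq m\leq i$ we have $2mjx\leq s^2x/2<1$, so
\[
rT_m\geq T_{m-1}+2\delta-2mjx\delta>T_{m-1}+\delta .
\]
By induction $T_m>\delta/r$ for all such $m$. In particular, $E_s-E_i-E_j=T_i>\delta/r$. Finally, $E_s-E_1-E_{s-1}=\delta_{s-1}-\delta\leq2\delta/(r-1)$ by \eqref{eq:delta}. Thus
\[
\Theta>\frac\delta r-\frac\delta{2(r-1)}>0 ,
\]
and the theorem follows.
\end{proof}

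\begin{remark}
We close by describing what our results leave open in Conjecture \ref{conj}.
\begin{itemize}
\item[(i)] They say nothing about $s=2$. The inequality $\sigma\geq\eta$ fails there.
\item[(ii)] For $s\geq3$, a counterexample must be non-amenable and satisfy $s<2+\sqrt{2k}$. It must have either $c=2$, with $a$ between the two ranges in Theorem \ref{thm:finite}(i) or (ii), or else $(s,c)=(4,3)$ with $a\geq15$ and $k\geq49$. We do not know whether such graphs exist.
\end{itemize}
\end{remark}

\end{document}
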